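\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sabs}[1]{\lvert {#1} \rvert}
\newcommand{\snorm}[1]{\lVert {#1} \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}


\title[The Levi-flat Plateau problem for CR images]{A short solution of the
Levi-flat Plateau problem for CR images}
\author{Claude}
\date{Autonomous unpublished manuscript}

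\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Lebl, Noell, and
Ravisankar.  Let $\Omega \subset \C^n \times \R$, $n \geq 2$, be a bounded
domain whose boundary is connected and real-analytic, with nondegenerate CR
singularities.  A real-analytic CR embedding of $\partial\Omega$ in $\C^{n+1}$
that sends CR points to CR points extends to a CR map of $\overline{\Omega}$,
and the extension is an immersion off the CR singularities.  The main step,
holomorphic extension at a CR singularity, is reduced to the Hartogs theorem
on a ball in the Segre variety of the singular point.  We also obtain
regularity at nondegenerate CR singularities of the image, with no flattening
theorem and no exceptional case.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $M \subset \C^{n+1}$ be a compact real submanifold of dimension $2n$.  A
real hypersurface is called Levi-flat if it carries a foliation by complex
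hypersurfaces, and the \emph{Levi-flat Plateau problem} is the following
question:

\medskip

\emph{When can $M$ be spanned by a Levi-flat hypersurface?}

\medskip

For $n=1$ the subject goes back to Bishop~\cite{Bishop} and
Bedford--Gaveau~\cite{BG}.  For $n \geq 2$ the problem is overdetermined, and
its study was begun by Dolbeault--Tomassini--Zaitsev~\cite{DTZ,DTZ2}.
Fang--Huang~\cite{FangHuang} treated the local real-analytic problem at a
nondegenerate CR singularity.  Fang--Huang--Yin--Zhou~\cite{FHYZ} solved the
global problem when $M$ lies in a strongly pseudoconvex boundary, is
non-minimal at its CR points, and has exactly two CR singularities, both
elliptic.  Lebl--Noell--Ravisankar~\cite{plateau} solved it, with no
convexity or ellipticity assumption, for CR images of boundaries in
$\C^n \times \R$.  The purpose of this paper is to give a short proof of their
theorem.

Let us fix the terminology.  We use coordinates $Z=(z,w) \in \C^n \times \C$,
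write $s = \Re w$, and identify $\C^n \times \R$ with $\{ \Im w = 0 \}$.  A
point $p \in M$ is a \emph{CR point} if $\dim T^{0,1}_q M$ is constant for $q$
near $p$, and a \emph{CR singularity} otherwise.  If $M$ is real-analytic, then
in suitable holomorphic coordinates centered at a CR singularity it is a graph
\begin{equation} \label{eq:graph}
w = \rho(z,\bar{z}), \qquad \rho = O(\snorm{z}^2) .
\end{equation}
Following \cite{plateau}, we call the singularity \emph{$A$-nondegenerate} if
the matrix $A = \bigl[ \rho_{\bar{z}_j z_k}(0) \bigr]$ is invertible.  A map
on the closure of a domain $\Omega \subset \C^n \times \R$ is called CR if it
is holomorphic in $z$ on $\Omega$.  The result we prove is
\cite[Theorem~1.1]{plateau}.

\begin{thm} \label{thm:main}
Suppose $n \geq 2$ and $\Omega \subset \C^n \times \R$ is a bounded domain.
Assume that $\partial\Omega$ is connected and real-analytic, and that every
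point of its CR singular set $\Sigma$ is $A$-nondegenerate.  Let
$f \colon \partial\Omega \to \C^{n+1}$ be a real-analytic embedding such that,
for each $p \in \partial\Omega \setminus \Sigma$, the map $f$ is CR at $p$ and
$f(p)$ is a CR point of $f(\partial\Omega)$.

Then $f$ has a unique real-analytic CR extension
$F \colon \overline{\Omega} \to \C^{n+1}$, and $F$ is an immersion at every
point of $\overline{\Omega} \setminus \Sigma$.
\end{thm}

Thus $F$ parametrizes a Levi-flat hypersurface spanning $f(\partial\Omega)$.
If the CR singularities of the image are nondegenerate too, the proof gives
regularity at $\Sigma$ as well.

\begin{cor} \label{cor:main}
Let $\Omega$ and $\Sigma$ be as in Theorem~\ref{thm:main}.  Let
$f \colon \partial\Omega \to \C^{n+1}$ be a real-analytic embedding, CR on
$\partial\Omega \setminus \Sigma$, and assume that every CR singularity of
$f(\partial\Omega)$ is $A$-nondegenerate.

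Then $f$ extends to a real-analytic CR immersion
$F \colon \overline{\Omega} \to \C^{n+1}$.
\end{cor}

In \cite[Corollary~1.2]{plateau} this statement is derived from the flattening
theorem of \cite{FangHuang}, and for that reason one family of singularities
in $\C^3$ is excluded.  The exclusion can also be lifted by using the later
extension theorem of \cite{severi} in place of flattening.  Our argument needs
neither result.

The hard part of Theorem~\ref{thm:main} is to extend a CR function
holomorphically at a CR singularity.  In \cite{plateau} the extension is quoted
from \cite{crext2}.  There it is first established for polynomials on quadrics,
using Coffman's normal forms~\cite{Coffman}, families of analytic discs, and a
dimension count.  A formal extension is then constructed and shown to converge.
The more general theorem of \cite{severi} also passes through quadrics and
formal power series.  Alternatively, one can complexify and appeal to
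Malgrange's work on the singular Frobenius theorem~\cite{Malgrange}, which
moves the difficulty there.

We replace all of this with one observation.  Write $\zeta$ for the
complexification of $\bar{z}$.  Since $\rho_\zeta(z,0) = Az + O(\snorm{z}^2)$,
the map $(z,\zeta) \mapsto \bigl(z,\rho(z,\zeta)\bigr)$ is a submersion at
$(z,0)$ for all small $z \neq 0$.  The CR equations therefore define the
extension near every point, other than the origin, of the Segre variety
$\{ w = \rho(z,0) \}$.  This variety is a complex manifold of dimension
$n \geq 2$, so the Hartogs theorem fills in the missing point.  The same form
of the Hartogs theorem then carries the extension from $\partial\Omega$ to
$\Omega$.

We have not found this local argument in the literature on CR singularities,
but it has relatives.  Segre varieties are a standard tool at CR points
(see \cite{BER}), and Mattei--Moussu~\cite{MM} use Hartogs extension in a
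similar way to prolong first integrals of singular foliations.  The global
steps follow earlier work.  Passing from $\partial\Omega$ to $\Omega$ by the
theorem of Severi~\cite{Severi} and Brown~\cite{Brown} is the plan of
\cite{crext2}; we prove that theorem by the method of
Ehrenpreis~\cite{Ehrenpreis}.  Lemma~\ref{lemma:zeros} is a version of the
argument in \cite[Lemma~4.3]{plateau}.  For images of CR submanifolds, the link
between zeros of the Jacobian and CR singularities appears in \cite{images},
and a rank obstruction like the one in \S\ref{section:sing} appears in
\cite{severi}.  None of these results is assumed below.  Besides Sard's
theorem, we use only textbook facts about holomorphic functions.

The paper is arranged as follows.  In \S\ref{section:prelim} we collect three
classical facts, with proofs.  The examples in \S\ref{section:examples} show
where the hypotheses enter, and they are not needed later.  We construct the
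extension in \S\ref{section:extension}, finish the proof of
Theorem~\ref{thm:main} in \S\ref{section:away}, and prove
Corollary~\ref{cor:main} in \S\ref{section:sing}.

\section{Preliminaries} \label{section:prelim}

From now on $n \geq 2$, except where we say otherwise.  A function is
\emph{holomorphic near} a subset of $\C^{n+1}$ if it is holomorphic on an open
set of $\C^{n+1}$ containing that subset.

Let $M \subset \C^{n+1}$ be a real-analytic submanifold of dimension $2n$, and
let $\omega_M$ be the pullback to $M$ of $dZ_1 \wedge \cdots \wedge dZ_{n+1}$.
A holomorphic change of coordinates multiplies $\omega_M$ by a nowhere zero
function.  The space $T_p^{0,1} M$ is the common kernel of the $dZ_j$ on
$\C \otimes T_pM$.  So its dimension is $n-1$ if $\omega_M(p) \neq 0$.
Otherwise its dimension is $n$, and $T_pM$ is a complex hyperplane.

Points where $\omega_M \neq 0$ are CR points, and a function $\varphi$ is CR at
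such a point exactly when $d\varphi$ is a linear combination of the $dZ_j$
there.  Hence a function that is CR at CR points satisfies
\begin{equation} \label{eq:CR}
d\varphi \wedge \omega_M = 0 \quad \text{on all of $M$.}
\end{equation}
Near a zero of $\omega_M$ we can write $M$ in the form \eqref{eq:graph}, and
then
\begin{equation} \label{eq:omega}
\omega_M = \sum_{j=1}^n \rho_{\bar{z}_j} \,
dz_1 \wedge \cdots \wedge dz_n \wedge d\bar{z}_j .
\end{equation}

\begin{prop} \label{prop:sing}
Suppose $M$ is compact and connected.
\begin{enumerate}[(a)]
\item The CR singularities of $M$ are exactly the zeros of $\omega_M$.
\item Near an $A$-nondegenerate CR singularity, the CR singular set lies in a
submanifold of dimension $2n-2$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\omega_M$ vanished on a nonempty open set, it would vanish identically.  By
\eqref{eq:omega}, $M$ would then be a compact complex hypersurface of
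$\C^{n+1}$, which is impossible.  So $\dim T_p^{0,1} M = n-1$ on a dense set,
and (a) follows.

The differential at $0$ of $z \mapsto (\rho_{\bar{z}_1},\ldots,\rho_{\bar{z}_n})$
is a real-linear map whose complex-linear part is $A$, so its kernel contains
no complex line.  Every real hyperplane of $\C^n$ contains one, so the real
rank is at least $2$.  Thus two of the functions $\Re \rho_{\bar{z}_j}$,
$\Im \rho_{\bar{z}_j}$ have independent differentials at $0$, which gives (b).
\end{proof}

Suppose a holomorphic germ $g_p$ is given at each point $p$ of a set
$X \subset \C^{n+1}$.  We call these germs \emph{compatible} if each $g_p$ has
a representative whose germ at $q$ is $g_q$ for all $q \in X$ close to $p$.

\begin{prop} \label{prop:glue}
Compatible germs along $X$ are the germs of one function holomorphic near $X$.
\end{prop}

\begin{proof}
Represent $g_p$ on a ball $B(p,3r_p)$ so small that its germ at every
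$q \in X \cap B(p,3r_p)$ is $g_q$.  If $B(p,r_p)$ meets $B(q,r_q)$ and
$r_q \leq r_p$, then $B(q,r_q) \subset B(p,3r_p)$, and so $g_p = g_q$ on
$B(q,r_q)$.  Hence the $g_p$ define a single function on $\bigcup_p B(p,r_p)$.
\end{proof}

The next proposition contains both the Hartogs theorem with a parameter and the
theorem of Severi and Brown.  Ehrenpreis's proof, as in
\cite[\S2.3]{Hormander}, covers the two cases at once.

\begin{prop} \label{prop:hartogs}
Let $E$ be either $\C^n \times \{0\}$ or $\C^n \times \R$, and let $D$ be a
bounded domain in $E$ whose boundary $\partial D$ in $E$ is connected.  If $g$
is holomorphic near $\partial D$, then there is a function $G$ holomorphic near
$\overline{D}$ such that $G = g$ near $\partial D$.
\end{prop}

\begin{proof}
Choose an open neighborhood $N$ of $\partial D$ in $E$, and an open ball $B$
about $0$ in the real orthogonal complement of $E$, such that $g$ is holomorphic
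on $N+B$.  Take $\chi \in C_c^\infty(D)$ equal to $1$ near the compact set
$D \setminus N$, let $K$ be its support, and extend $\chi$ to $E+B$ so that it
is constant in the directions of $B$.  Then $v = (1-\chi)g$, set equal to $0$
off $N+B$, is smooth on $(D \cup N)+B$ and holomorphic off $K+B$.  So
$\bar{\partial} v$ extends by zero to a smooth $\bar{\partial}$-closed form
$\alpha = \sum \alpha_k \, d\bar{Z}_k$ on $E+B$, supported in $K+B$.  With
$e_1 = (1,0,\ldots,0)$ and $\lambda$ the area measure, put
\begin{equation}
u(Z) = -\frac{1}{\pi} \int_{\C} \frac{\alpha_1(Z+te_1)}{t} \, d\lambda(t),
\qquad Z \in E+B .
\end{equation}
Since $\partial \alpha_1 / \partial \bar{Z}_k =
\partial \alpha_k / \partial \bar{Z}_1$, differentiation under the integral and
the Cauchy--Pompeiu formula give $\bar{\partial} u = \alpha$.  In particular,
$u$ is holomorphic off $K+B$.  It vanishes when $\sabs{z_2}$ is large.

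Let $V$ be the component of $E \setminus K$ that contains $\partial D$.  The
segment from a point of $E \setminus D$ to a nearest point of $\partial D$
misses $D$, so $E \setminus D \subset V$.  By the identity theorem, $u=0$ on
$V+B$.  Thus $G = v-u$ is holomorphic on $(D \cup N)+B$ and equals $g$ on
$(N \cap V)+B$.
\end{proof}

\section{Examples} \label{section:examples}

The following examples come from \cite{crext2,plateau}.  We look at the first
two through the map $\pi(z,\zeta) = \bigl(z,\rho(z,\zeta)\bigr)$, writing
$z \cdot \zeta = \sum z_j \zeta_j$.

\begin{example}
For $w = \snorm{z}^2$ we have $\pi(z,\zeta) = (z, z \cdot \zeta)$.  The image
of $\pi$ omits the points $(0,w)$ with $w \neq 0$, so solving for $\zeta$
cannot define an extension on a full neighborhood of the origin.  It does
define one near each point $(a,0)$ with $a \neq 0$.  When $n=1$ that is not
enough: the function $\bar{z}$ is vacuously CR, and the resulting extension is
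$w/z$.
\end{example}

\begin{example}
For the $A$-degenerate manifold $w = \snorm{z}^4$, the map $\pi$ is critical
all along $\{ \zeta = 0 \}$.  The function $\snorm{z}^2$ is CR off the origin,
where it equals $\sqrt{w}$.  A holomorphic extension $\Phi$ at the origin would
satisfy $\Phi\bigl(z,(z \cdot \zeta)^2\bigr) = z \cdot \zeta$, and this is
impossible because the left side is even in $\zeta$.
\end{example}

\begin{example}
Let $\Omega = \{ \snorm{z}^2 + (s-1)^2 < 1 \}$ and $F(z,s) = (z,s^2)$.  The
restriction of $F$ to $\partial\Omega$ satisfies the hypotheses of
Theorem~\ref{thm:main}, but $F$ is not an immersion at the origin.  So the set
$\Sigma$ cannot be dropped from the conclusion.
\end{example}

\section{Extension of CR functions} \label{section:extension}

The following lemma is the heart of the paper.  Its first case is classical
(see \cite[\S1.7]{BER}), and its second case is known from
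\cite{crext2,severi}.

\begin{lemma} \label{lemma:local}
Let $M \subset \C^{n+1}$ be a real-analytic submanifold of dimension $2n$, and
let $\varphi \colon M \to \C$ be real-analytic and CR at CR points.  Suppose
that either $\omega_M(p) \neq 0$ or $p$ is an $A$-nondegenerate CR singularity.
Then exactly one holomorphic germ $\Phi$ at $p$ agrees with $\varphi$ on $M$.
\end{lemma}

\begin{proof}
Take real-analytic coordinates on $M$ centered at $p$, and complexify.  The
inclusion of $M$ becomes a holomorphic map $\pi \colon U \to \C^{n+1}$ on a
neighborhood $U$ of $0 \in \C^{2n}$, and $\varphi$ becomes a holomorphic
function on $U$.  We must solve $\Phi \circ \pi = \varphi$ near $0$.
Equation \eqref{eq:CR} complexifies to
\begin{equation} \label{eq:CRcomplex}
d\varphi \wedge d\pi_1 \wedge \cdots \wedge d\pi_{n+1} = 0 .
\end{equation}
Suppose $\pi$ is a submersion at $x \in U$, and complete
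$\pi_1,\ldots,\pi_{n+1}$ to a coordinate system at $x$.  By
\eqref{eq:CRcomplex}, $\varphi$ does not depend on the added coordinates.
Therefore:
\begin{equation} \label{eq:germ}
\text{\emph{there is exactly one germ $\Phi_x$ at $\pi(x)$ with
$\Phi_x \circ \pi = \varphi$ near $x$.}}
\end{equation}
If $\omega_M(p) \neq 0$, we take $x=0$ and are done.

Now let $p$ be $A$-nondegenerate.  Write $M$ as in \eqref{eq:graph}, and use
the coordinates $(z,\zeta)$ on $U$, with $M$ corresponding to
$\zeta = \bar{z}$.  Replacing $w$ by $w - \rho(z,0)$ leaves $A$ unchanged and
makes $\rho(z,0) \equiv 0$.  Then
\begin{equation}
\pi(z,\zeta) = \bigl(z,\rho(z,\zeta)\bigr), \qquad
\pi(z,0) = (z,0), \qquad
\rho_\zeta(z,0) = Az + O(\snorm{z}^2) .
\end{equation}
As $A$ is invertible, there is an $r > 0$ such that $(a,0) \in U$ and $\pi$ is
a submersion at $(a,0)$ whenever $0 < \snorm{a} \leq r$.  Let
$D = \{ \snorm{z} < r,\ w=0 \}$.  By \eqref{eq:germ} we have a germ
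$\Phi_{(a,0)}$ at each point $(a,0)$ of the sphere $\partial D$.

These germs are compatible.  Indeed, the identity
$\Phi_{(a,0)} \circ \pi = \varphi$ also holds near $(b,0)$ for $b$ close to
$a$, and it characterizes $\Phi_{(b,0)}$.  By Propositions~\ref{prop:glue} and
\ref{prop:hartogs}, they are the germs of a function $\Phi$ holomorphic near
$\overline{D}$.  The function $\Phi \circ \pi - \varphi$ is holomorphic on a
connected neighborhood of $\{ \snorm{z} \leq r,\ \zeta = 0 \}$ in $\C^{2n}$,
and it vanishes near $(a,0)$ when $\snorm{a} = r$.  Hence it vanishes near $0$.

Finally, $\pi$ is a submersion at points arbitrarily close to $0$.  So the
image of every neighborhood of $0$ has nonempty interior, and the germ of
$\Phi$ at $p$ is unique.
\end{proof}

\begin{lemma} \label{lemma:global}
Let $\Omega$ be as in Theorem~\ref{thm:main}, and let
$\varphi \colon \partial\Omega \to \C$ be real-analytic and CR at CR points.
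Then $\varphi$ is the restriction of a function holomorphic near
$\overline{\Omega}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:sing}(a), Lemma~\ref{lemma:local} applies at every
point of $\partial\Omega$.  The germs it provides are compatible because they
are unique.  Apply Proposition~\ref{prop:glue}, and then
Proposition~\ref{prop:hartogs} with $D = \Omega$.
\end{proof}

\section{Regularity away from CR singularities} \label{section:away}

For $c \in \R$, write $\Omega_c = \{ z \in \C^n : (z,c) \in \Omega \}$.  This
set is bounded and open, and
$\partial(\Omega_c) \times \{c\} \subset \partial\Omega$.

\begin{lemma} \label{lemma:zeros}
Let $\Omega$ and $\Sigma$ be as in Theorem~\ref{thm:main}.  If $h$ is
holomorphic near $\overline{\Omega}$ and has no zeros on
$\partial\Omega \setminus \Sigma$, then $h$ has no zeros in $\Omega$.
\end{lemma}

\begin{proof}
The only complex hyperplane through $0$ in $\C^n \times \R$ is
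$\C^n \times \{0\}$, so $\Sigma$ is the critical set of $s|_{\partial\Omega}$.
If $c$ is not a critical value, then the zero set of $h(\cdot,c)$ in $\Omega_c$
is a compact analytic set, hence finite.  It is therefore empty, since a
holomorphic function of $n \geq 2$ variables has no isolated zeros.  By Sard's
theorem, such values $c$ are dense in $\R$.

Suppose $h(a,c) = 0$ for some $(a,c) \in \Omega$.  By the preceding paragraph
and Hurwitz's theorem, $h(\cdot,c)$ vanishes identically near $a$, and hence on
the component $W$ of $\Omega_c$ that contains $a$.  Thus
$\partial W \times \{c\} \subset \Sigma$.  Let
$P \colon \C^n \times \R \to \R^{2n-1}$ be the projection that forgets
$\Im z_n$ and $s$.  As $W$ is bounded, every real line that meets $W$ also
meets $\partial W$.  So $P(\Sigma)$ contains the nonempty open set
$P(W \times \{c\})$.  But $P(\Sigma)$ has measure zero by
Proposition~\ref{prop:sing}(b), a contradiction.
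\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lemma:global}, applied to the components of $f$, gives a map $G$
holomorphic near $\overline{\Omega}$ with $G|_{\partial\Omega} = f$.  Then
$F = G|_{\overline{\Omega}}$ is a real-analytic CR extension.  It is the only
one, by the maximum principle on each $\Omega_c$.

Put $M = \partial\Omega$, $\widetilde{M} = f(M)$, and $J = \det DG$.  Pulling
back $dZ_1 \wedge \cdots \wedge dZ_{n+1}$ by $G$ and restricting to $M$, we
obtain
\begin{equation} \label{eq:jacobian}
f^* \omega_{\widetilde{M}} = J \, \omega_M .
\end{equation}
If $f(p)$ is a CR point of $\widetilde{M}$, then
$\omega_{\widetilde{M}} \neq 0$ at $f(p)$ by Proposition~\ref{prop:sing}(a).
Since $f$ is a diffeomorphism onto $\widetilde{M}$, \eqref{eq:jacobian} gives
$J(p) \neq 0$.  So $J$ has no zeros on $\partial\Omega \setminus \Sigma$, and
by Lemma~\ref{lemma:zeros} it has none in $\Omega$.  Therefore $G$ is locally
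biholomorphic, and $F$ is an immersion, at every point of
$\overline{\Omega} \setminus \Sigma$.
\end{proof}

\section{Regularity at nondegenerate CR singularities} \label{section:sing}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Define $G$, $F$, $J$, and $\widetilde{M}$ as in the preceding proof.  By
Lemma~\ref{lemma:zeros}, it suffices to show that $J(p) \neq 0$ for all
$p \in \partial\Omega$.  We have already seen this when $f(p)$ is a CR point.

Suppose instead that $f(p)$ is a CR singularity, and write $\widetilde{M}$ near
$f(p)$ in the form \eqref{eq:graph}.  By \eqref{eq:jacobian},
$\omega_{\widetilde{M}}$ is the product of $h = J \circ f^{-1}$ and a smooth
form.  Comparing coefficients in \eqref{eq:omega}, we find smooth functions
$b_j$ with $\rho_{\bar{z}_j} = h \, b_j$.  If $J(p) = h(0) = 0$, then
\begin{equation}
\rho_{\bar{z}_j z_k}(0) = b_j(0) \, h_{z_k}(0)
\qquad \text{for all $j$ and $k$.}
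\end{equation}
Hence $\rank A \leq 1 < n$, contrary to $A$-nondegeneracy.
\end{proof}

\begin{remark}
Both Theorem~\ref{thm:main} and Corollary~\ref{cor:main} remain true if
$A$-nondegeneracy is weakened throughout to $\rank A \geq 2$.  After a linear
change in $z$, we may assume that $A$ is injective on the $(z_1,z_2)$-plane.
Restrict the differential to that plane in Proposition~\ref{prop:sing}(b), and
take $D$ to be a ball in that plane in Lemma~\ref{lemma:local}.  The proof of
Proposition~\ref{prop:hartogs} applies unchanged when $E$ is that plane, and no
other step is affected.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BER}
M.~S. Baouendi, P.~Ebenfelt, and L.~P. Rothschild,
\emph{Real submanifolds in complex space and their mappings},
Princeton Mathematical Series, vol.~47, Princeton University Press, 1999.

\bibitem{BG}
E.~Bedford and B.~Gaveau,
\emph{Envelopes of holomorphy of certain $2$-spheres in $\C^2$},
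Amer. J. Math. \textbf{105} (1983), 975--1009.

\bibitem{Bishop}
E.~Bishop,
\emph{Differentiable manifolds in complex Euclidean space},
Duke Math. J. \textbf{32} (1965), 1--21.

\bibitem{Brown}
A.~B. Brown,
\emph{On certain analytic continuations and analytic homeomorphisms},
Duke Math. J. \textbf{2} (1936), 20--28.

\bibitem{Coffman}
A.~Coffman,
\emph{CR singularities of real fourfolds in $\C^3$},
Illinois J. Math. \textbf{53} (2009), 939--981.

\bibitem{DTZ}
P.~Dolbeault, G.~Tomassini, and D.~Zaitsev,
\emph{On boundaries of Levi-flat hypersurfaces in $\C^n$},
C. R. Math. Acad. Sci. Paris \textbf{341} (2005), 343--348.

\bibitem{DTZ2}
P.~Dolbeault, G.~Tomassini, and D.~Zaitsev,
\emph{Boundary problem for Levi flat graphs},
Indiana Univ. Math. J. \textbf{60} (2011), 161--170.

\bibitem{Ehrenpreis}
L.~Ehrenpreis,
\emph{A new proof and an extension of Hartogs' theorem},
Bull. Amer. Math. Soc. \textbf{67} (1961), 507--509.

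\bibitem{FangHuang}
H.~Fang and X.~Huang,
\emph{Flattening a non-degenerate CR singular point of real codimension two},
Geom. Funct. Anal. \textbf{28} (2018), 289--333.

\bibitem{FHYZ}
H.~Fang, X.~Huang, W.~Yin, and Z.~Zhou,
\emph{Bounding smooth Levi-flat hypersurfaces in a Stein manifold},
arXiv:2409.08470.

\bibitem{Hormander}
L.~H\"ormander,
\emph{An introduction to complex analysis in several variables},
3rd ed., North-Holland, 1990.

\bibitem{crext2}
J.~Lebl, A.~Noell, and S.~Ravisankar,
\emph{Codimension two CR singular submanifolds and extensions of CR functions},
J. Geom. Anal. \textbf{27} (2017), 2453--2471.

\bibitem{plateau}
J.~Lebl, A.~Noell, and S.~Ravisankar,
\emph{On the Levi-flat Plateau problem},
arXiv:1809.01276.

\bibitem{severi}
J.~Lebl, A.~Noell, and S.~Ravisankar,
\emph{A CR singular analogue of Severi's theorem},
arXiv:1909.04752.

\bibitem{images}
J.~Lebl, A.~Noell, and S.~Ravisankar,
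\emph{On CR singular CR images},
arXiv:2012.01820.

\bibitem{Malgrange}
B.~Malgrange,
\emph{Frobenius avec singularit\'es. 2. Le cas g\'en\'eral},
Invent. Math. \textbf{39} (1977), 67--89.

\bibitem{MM}
J.-F. Mattei and R.~Moussu,
\emph{Holonomie et int\'egrales premi\`eres},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 469--523.

\bibitem{Severi}
F.~Severi,
\emph{Una propriet\`a fondamentale dei campi di olomorfismo di una funzione
analitica di una variabile reale e di una variabile complessa},
Rend. Accad. Naz. Lincei (6) \textbf{15} (1932), 487--490.

\end{thebibliography}

\end{document}
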